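\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\St}{St}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
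\newcommand{\BT}{\mathcal{BT}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\hdr}[1]{\mathrm{H}^{#1}_{\mathrm{dR}}}
\newcommand{\hdrc}[1]{\mathrm{H}^{#1}_{\mathrm{dR},c}}
\newcommand{\hrig}[1]{\mathrm{H}^{#1}_{\mathrm{rig}}}
\newcommand{\hrigc}[1]{\mathrm{H}^{#1}_{\mathrm{rig},c}}

\title{De Rham cohomology of the tame Drinfeld covering\\ through circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short local proof of Junger's theorem that the de Rham cohomology of
the first Drinfeld covering realizes the Jacquet--Langlands correspondence for
depth zero supercuspidal representations of $\GL_{d+1}$. The fibre of the
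covering over a point of the Bruhat--Tits building which is not a vertex carries
an action of the unit circle. The circle acts trivially on cohomology, and it
induces enough deck transformations to exclude every primitive character. Only
the vertices therefore contribute. No excision theorem is needed, and the one
equation that we use is derived directly from Drinfeld's representability
theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue
field $\F_q$, and let $C$ be a completed algebraic closure of $K$. Fix $d\ge1$,
put $G=\GL_{d+1}(K)$, and let $D$ be the central division algebra of invariant
$1/(d+1)$ over $K$. Removing the $K$-rational hyperplanes from $\PP^d$ gives
Drinfeld's space $\HH$. Above $\cM^0_{Dr}=\HH\times\Z$ lies the tower of
coverings $(\cM^j_{Dr})_{j\ge0}$ of \cite{Dr}, on which $G\times D^*$ acts.

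The local Langlands and Jacquet--Langlands correspondences occur in the
$\ell$-adic cohomology of this tower \cite{Ha,HT}. For the first covering, Wang
\cite{Wa} proved this by local methods. In de Rham cohomology, the
Jacquet--Langlands correspondence was found for $d=1$ in \cite{DLB,CDN}, and for
the first covering in every dimension by Junger \cite{J1}. The subject of this
article is a simpler proof of the latter result.

The first covering has Galois group $T=\F_{q^{d+1}}^*$. A character
$\theta:T\to C^*$ is \emph{primitive} if it factors through the norm to no proper
subfield containing $\F_q$. Such a character determines:
\begin{itemize}
\item the Deligne--Lusztig representation $\bar\pi_\theta$ of $\GL_{d+1}(\F_q)$;
\item the representation $\rho(\theta)=\ind_{\cO_D^*\varpi^\Z}^{D^*}\theta$ of
$D^*$;
\item the representation
$\JL(\rho(\theta))=\cind_{\GL_{d+1}(\cO_K)\varpi^\Z}^{G}\bar\pi_\theta$ of $G$.
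\end{itemize}
In both inducing representations $\varpi$ acts trivially.

\begin{theointro}[Junger]\label{A}
For every primitive $\theta$ there are isomorphisms of $G$-representations
\[
\Hom_{D^*}\bigl(\rho(\theta),\hdrc{i}(\cM^1_{Dr,C}/\varpi^\Z)\bigr)\cong
\begin{cases}\JL(\rho(\theta))^{d+1}&\text{if }i=d,\\0&\text{otherwise.}\end{cases}
\]
\end{theointro}

Let us say where the difficulty lies. The space $\cM=\cM^1_{Dr,C}/\varpi^\Z$ has
a reduction map $\nu$ to a disjoint union $\cB$ of $d+1$ copies of the
Bruhat--Tits building. The fibres over the vertices are affinoids that reduce to
Deligne--Lusztig varieties, and one has to show that they account for the whole
$\theta$-part of the cohomology. In \cite{J1} this is done by extending an
excision theorem of Grosse-Kl\"onne \cite{GK2} to tame coverings of semistable
formal schemes. That extension takes a chain of \v Cech and Mayer--Vietoris
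reductions, a product decomposition of tubes and of torsors on them, and the
\'etale and de Rham cohomology of monomial tori and their coverings. One can now
also pass to the Lubin--Tate tower \cite{Su,DN}, but this goes through infinite
level, and the computation on that side \cite{J3} uses excision as well.

We replace all of this by a statement about one fibre at a time. Below,
$\hdr{*}(F^\dagger)$ is the cohomology of the complex of germs of differential
forms along a compact subset $F$ of the Berkovich space $\cM$.

\begin{theointro}\label{B}
If $x\in\cB$ is not a vertex and $\theta$ is primitive, then
$\hdr{*}(\nu^{-1}(x)^\dagger)[\theta]=0$.
\end{theointro}

The reason is the following. The norm on $K^{d+1}$ given by $x$ splits into two
blocks, of sizes $e$ and $d+1-e$, with no nonzero value in common. Rotating one
block of coordinates against the other preserves the fibre, and gives an action
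of the circle $\{|t|=1\}$ on $\nu^{-1}(x)$. Among these rotations are the deck
transformations $b^{q^e-1}$, $b\in T$. They must act trivially on cohomology,
whereas $\theta^{q^e-1}\ne1$.

Theorem \ref{B} says that the $\theta$-part of $R\nu_*\Omega^\bullet$ is
supported on the set $\cB_0$ of vertices. The next statement follows formally.

\begin{theointro}\label{C}
For primitive $\theta$ and all $i$, there is a $G$-equivariant isomorphism
\[
\hdrc{i}(\cM)[\theta]\cong\bigoplus_{x\in\cB_0}\hdr{i}(\nu^{-1}(x)^\dagger)[\theta].
\]
\end{theointro}

The left side vanishes for $i<d$ and the right side for $i>d$. So we need to know
only the Euler characteristic of the rigid cohomology of the Deligne--Lusztig
variety. The concentration theorem of \cite{GK3}, which is an input in \cite{J1},
comes out as a consequence.

We also need an equation for the covering over the star of a vertex, together
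with the group action on its reduction (Proposition \ref{equation}). This
statement is known. It is due to Teitelbaum \cite{Te} for $d=1$, to Wang
\cite{Wa} over a vertex, and to Junger \cite{J2,J1} in general. We include a
one-page proof, which needs neither the global equation of \cite{J2} nor the
computation with Cartier modules in \cite{J1}. Thus no result of \cite{J1,J2,J3}
is used. What we take from the literature is Drinfeld's theorem, the basic
geometry of $\HH$, and standard facts on cohomology and Deligne--Lusztig theory,
all stated in \S\S\ref{prelim}--\ref{secDL}.

\subsection*{Acknowledgement of earlier ideas}

Computing on the building goes back to \cite{SS,dS,Dat,Wa}. The triviality of the
action of a connected group on cohomology, and the way we obtain concentration in
the middle degree, are modelled on \cite[\S\S6, 9]{DL}. Replacing the equation by
its leading term, and integrating overconvergent Laurent series term by term, are
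both done in \cite{J1}. The proof of Proposition \ref{equation} borrows the
eigenspace decomposition of the augmentation ideal from Raynaud \cite{Ra}, the
use of the cotangent space from \cite{Te,Wa,J1}, and the use of invariance under
$\GL_{d+1}(\cO_K)$ from \cite{J2}. The point that we believe to be new is the use
of circle actions on the fibres of $\nu$ in place of excision.

\section{Preliminaries}\label{prelim}

\subsection{General conventions}

We put
\[
n=d+1,\qquad N=q^n-1,\qquad V=K^n,\qquad \Lambda=\cO_K^n,\qquad G_0=\GL(\Lambda).
\]
Let $\breve K\subset C$ be the completed maximal unramified extension of $K$, and
$L=\breve K(\varpi^{1/N})$. We embed $T$ in $\cO_D^*$ by Teichm\"uller
representatives, and choose $\Pi\in\cO_D$ with $\Pi^n=\varpi$ and
$\Pi b\Pi^{-1}=b^q$ for $b\in T$.

Analytic spaces are Berkovich spaces. Groups act on spaces on the left, and on
cohomology by pull-back along the inverse. The symbol $[\theta]$ denotes the
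$\theta$-eigenspace of $T$; it is an exact functor. If $\theta$ is primitive,
then so is $\theta^q$, and
\begin{equation}\label{prim}
\theta^{q^e-1}\ne1\qquad(0<e<n).
\end{equation}
Otherwise $\theta^{q^m-1}=1$ for $m=\gcd(e,n)<n$, and $\theta$ would be trivial on
the $(q^m-1)$-th powers, which form the kernel of the norm $T\to\F_{q^m}^*$.

\subsection{De Rham cohomology}

Let $X$ be a smooth Stein space of pure dimension $d$ over $C$. Then
$\hdrc{*}(X)$ is the compactly supported hypercohomology of $\Omega^\bullet$ on
the locally compact space $X$. This agrees with the rigid analytic definition.
Indeed, both are the limit of the cohomology with supports in the terms of an
affinoid exhaustion, and coherent cohomology is the same in the two theories
\cite[\S\S1.3, 1.6]{Be1}. By Poincar\'e duality \cite[4.11]{GK1}, $\hdrc{i}(X)$
is dual to $\hdr{2d-i}(X)$, which is computed by global forms. Hence
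\begin{equation}\label{stein}
\hdrc{i}(X)=0\qquad(i<d).
\end{equation}

For a compact subset $F$ of any smooth $C$-analytic space, we set
\[
\Omega^\bullet(F^\dagger)=\varinjlim_{U\supset F\ \text{open}}\Omega^\bullet(U),
\qquad \hdr{i}(F^\dagger)=\mathrm H^i(\Omega^\bullet(F^\dagger)).
\]

\subsection{Rigid cohomology}

Rigid cohomology of varieties over $\bar\F_q$ is taken over $L$ and then tensored
with $C$. Let $Y\subset\mathbb A^n_{\cO_L}$ be a closed subscheme, smooth over
$\cO_L$, with special fibre $\bar Y$. Let $F$ be the intersection of $Y_C^\an$
with the closed unit polydisc. Then $\Omega^\bullet(F^\dagger)$ is the
Monsky--Washnitzer complex, and
\begin{equation}\label{MW}
\hdr{i}(F^\dagger)\cong\hrig{i}(\bar Y).
\end{equation}
An automorphism of the germ along $F$ that is defined over $L$ acts on the left
side as its reduction acts on the right side. See \cite{MW} and
\cite[1.10]{Bt1}.\footnote{Here is the usual passage from $L$ to $C$. Over $L$ the
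complex is a countable inductive limit of Banach complexes $\Omega^\bullet(W_m)$,
and its cohomology is finite dimensional \cite{Bt1}. Choose closed forms
$\omega_j$ representing a basis. By Baire's theorem and the open mapping theorem,
for each large $m$ there is $m'$ such that every closed form $\omega$ on $W_m$
equals $\sum c_j\omega_j+\dd\eta$ on $W_{m'}$, with $c_j$ and $\eta$ bounded by a
constant times $\|\omega\|$. As an $L$-Banach space, $C$ is isomorphic to a space
of null families. Arguing coordinate by coordinate, one sees that the $\omega_j$
still represent a basis over $C$.}

\section{Geometry of Drinfeld's space and of its first covering}

The first three subsections collect standard facts. They can be found in
\cite{Dr}, \cite[Ch.~3]{RZ}, \cite{BC} (for $d=1$), \cite[\S1]{SS} and
\cite{Be2}; see also the summary in \cite[\S\S2.1--2.3.1]{Wa}.

\subsection{The building and the reduction map}

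The building $\BT$ is the locally compact space of norms on $V$ up to scaling.
The balls of a norm are lattices, and their homothety classes are the vertices of
the smallest simplex containing that norm. We write $s=[\Lambda]$. The open star
$\St(s)$ consists of the norms for which $\Lambda$ is a ball. Among them, $s$ is
the only one with no ball strictly between $\varpi\Lambda$ and $\Lambda$. The
group $G$ is transitive on vertices, and the stabilizer of $s$ is $G_0\varpi^\Z$.

We regard $\PP^d$ as the space of nonzero linear forms $z$ on $V$ up to scalars.
So vectors of $V$ are sections of $\cO(1)$, and $g[z]=[z\circ g^{-1}]$. The
injective forms make up the open subspace $\HH$, which is Stein. The reduction map
\[
\tau:\HH\to\BT,\qquad [z]\mapsto\bigl(v\mapsto|z(v)|\bigr),
\]
is continuous, proper and $G$-equivariant.

\subsection{The special fibre}

Deligne's formal model $\widehat\HH$ of $\HH$ over $\cO_{\breve K}$ is strictly
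semistable, and in particular regular. It maps to $\PP(\Lambda)$, so $\cO(1)$
extends to it. The components $Z_{s'}$ of its special fibre are smooth and are
indexed by the vertices $s'$. Two components meet exactly when their vertices are
adjacent.

Write $Z=Z_s$, and let $Z^\circ$ be the complement in $Z$ of the other
components. It is $\PP^d_{\bar\F_q}$ with the $\F_q$-rational hyperplanes removed.
Let $\widehat\HH_s$ be the open formal subscheme with special fibre $Z^\circ$. The
tubes of $Z$ and $Z^\circ$ are $\tau^{-1}(\St(s))$ and $\tau^{-1}(s)$.

\subsection{Modular interpretation}

Fix a special formal $\cO_D$-module $\Phi$ of $\cO_K$-height $n^2$ over
$\bar\F_q$. Its group of self-quasi-isogenies is $G$. Consider pairs $(X,\psi)$,
where $X$ is a special formal $\cO_D$-module and $\psi$ is a quasi-isogeny from
$\Phi$ to the reduction of $X$. An element $\gamma$ of $G$ or of $D^*$ acts by
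$\psi\mapsto\psi\circ\gamma^{-1}$; for $\gamma\in D^*$ the $\cO_D$-action on $X$
is conjugated accordingly. Thus $K^*$ acts in the same way through the two groups.

\begin{theo}[Drinfeld]\label{drinfeld}
\begin{enumerate}
\item The pairs $(X,\psi)$ are classified by $\widehat\HH\times\Z$. The group $G$
acts naturally on $\widehat\HH$, and $D^*$ acts trivially on it. They translate
$\Z$ by the valuations of the determinant and of the reduced norm.
\item Let $\fX$ be the universal module on $\widehat\HH=\widehat\HH\times\{0\}$.
Its Lie algebra is a sum of line bundles $\Lie_i$, $i\in\Z/n$, on which $T$ acts
by the Teichm\"uller lifts of the $n$ embeddings $\F_{q^n}\to\bar\F_q$ over
$\F_q$. Over $\widehat\HH_s$, all but one of the maps $\Pi:\Lie_i\to\Lie_{i+1}$
are isomorphisms, and each $\Lie_i$ is $G_0$-equivariantly isomorphic to $\cO(1)$.
\end{enumerate}
\end{theo}

Part 2 is built into the isomorphism of part 1, under which the $\Lie_i$ are the
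tautological line bundles of Deligne's functor.

The group scheme $\fX[\Pi]$ is finite locally free of rank $q^n=N+1$, with
connected fibres in characteristic $p$. The nonzero points of its generic fibre
form a $T$-torsor $\Sigma\to\HH$. The same construction over $\HH\times\Z$ gives
$\cM^1_{Dr}$. The group $G\times D^*$ acts on $\cM^1_{Dr}$, and $\cO_D^*$ acts
through $T$, by multiplication on torsion points. We obtain a proper equivariant
map
\[
\nu:\cM=\cM^1_{Dr,C}/\varpi^\Z\longrightarrow\cB=\BT\times\Z/n,
\]
and the preimage of $\BT=\BT\times\{0\}$ is $\Sigma_C$. The space $\cM$ is smooth
and Stein, being finite \'etale over $n$ copies of $\HH_C$.

\begin{lem}\label{nbhd}
Every fibre of $\nu$ has a basis of affinoid neighbourhoods.
\end{lem}

\begin{proof}
The fibre is compact, so it lies in the interior of an affinoid $W$ contained in
one of the $n$ copies. It is cut out in $W$ by prescribing $|z(v)/z(v')|$ for all
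nonzero $v,v'\in V$. Keep finitely many of these conditions, and relax each to a
closed interval with endpoints in $|C^*|$ that has the prescribed value in its
interior. This gives a filtered family of affinoid neighbourhoods whose
intersection is the fibre. By compactness it is a basis.
\end{proof}

\subsection{The first covering}

Let $R\subset\Lambda$ be a set of representatives of the nonzero classes of
$\Lambda/\varpi\Lambda$. In the affine space of linear forms on $\Lambda$ over
$\cO_L$, put
\[
P(z)=\prod_{a\in R}z(a),\qquad Y=\{P=1\}.
\]
The polynomial $P$ is homogeneous of degree $N$, which is prime to $p$. So $Y$ is
smooth over $\cO_L$, by Euler's relation, and it is a $\mu_N$-torsor over
$\{P\ne0\}\subset\PP^d$. The part of $Y^\an$ above $\tau^{-1}(s)$ is its
intersection with the unit polydisc, since both are defined by $|z(a)|=1$ for all
$a\in R$.

\begin{prop}\label{equation}
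Over $\tau^{-1}(\St(s))$, the coverings $\Sigma_L$ and $Y_L^\an$ are isomorphic.
The isomorphism can be chosen so that, for the Teichm\"uller lift
$\chi:T\xrightarrow{\sim}\mu_N$ of some $\F_q$-embedding of $\F_{q^n}$:
\begin{enumerate}
\item $b\in T$ acts by $z\mapsto\chi(b)^{-1}z$;
\item the action of $(g,b)\in G_0\times T$ on the affinoid above $s$ reduces to
the action $z\mapsto\chi(b)^{-1}\,z\circ g^{-1}$ on $\bar Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $i$ be the index for which $\Pi:\Lie_i\to\Lie_{i+1}$ is not invertible on
$\widehat\HH_s$. Since $\Pi^n=\varpi$, this map is $\varpi$ times an isomorphism
there. Let $\chi$ be the character of $T$ on $\Lie_i$.

\smallskip
\emph{Step 1: a Kummer description.} Let $\cI$ be the augmentation ideal of
$\fX[\Pi]$, and let
\[
\cL=\{f\in\cI: f\circ b=\chi(b)f\ \text{ for all }b\in T\}.
\]
As $p\nmid N$, this is a direct summand of $\cI$. It has rank one because $\Sigma$
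is a $T$-torsor. Put $\cE=\cL^{-1}$. A local generator $f$ of $\cL$ satisfies
$f^{N+1}=\delta_f f$ for a unique function $\delta_f$, and the sections
$\delta_f\,f^{\otimes(-N)}$ glue to a $G_0$-invariant section $\delta$ of $\cE^N$.
The function $f$ has no zero on $\Sigma$, for otherwise it would vanish on a whole
fibre. Hence $\delta$ has no zero on $\HH$, and evaluating $\cL$ at the points of
$\Sigma$ gives an isomorphism of torsors
\[
\Sigma\cong\{y\in\cE:y^N=\delta\},\qquad b\cdot y=\chi(b)y.
\]

\emph{Step 2: over the vertex.} The sheaf $\cI/\cI^2$ is the cokernel of $\Pi$ on
the cotangent space of $\fX$. On $\widehat\HH_s$ it is therefore
$\Lie_i^\vee/\varpi$. All its sections transform by $\chi$, so it is generated by
the image of $f$. The fibres of $\fX[\Pi]$ over $Z^\circ$ are local of length
$N+1$, so $1,f,\dots,f^N$ is a basis of their algebras. By Nakayama's lemma the
algebra of $\fX[\Pi]$ is locally $\cO[f]/(f^{N+1}-\delta_ff)$. Consequently
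\[
\cL/\delta_f\cL=\cI/\cI^2=\Lie_i^\vee/\varpi .
\]
It follows that $\delta/\varpi$ generates $\cE^N$ on $\widehat\HH_s$, and that
there is a $G_0$-equivariant isomorphism
$\bar\varphi:\cO(1)\xrightarrow{\sim}\cE$ over $Z^\circ$.

Through $\bar\varphi$, the reduction of $\delta/\varpi$ becomes an invariant
section of $\cO(N)$ without zeros on $Z^\circ$. Up to a constant it is a product
of powers of equations of the rational hyperplanes. These hyperplanes are permuted
transitively by $G_0$, so the exponents are equal, and the section is a constant
multiple of $P$. After scaling $\bar\varphi$ by an element of $\bar\F_q^*$, we
have $\bar\varphi^N(P)=\delta/\varpi$ on $Z^\circ$.

\smallskip
\emph{Step 3: over the star.} Put $\cN=\cE\otimes\cO(-1)$. The meromorphic section
$u=\delta/(\varpi P)$ of $\cN^N$ is a generator on the generic fibre and on
$\widehat\HH_s$. Its divisor on the regular formal scheme $\widehat\HH$ thus has
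the form $\sum_{s'\ne s}m_{s'}Z_{s'}$. Regard $\bar\varphi$ as a rational section
of $\cN|_Z$; then $u|_Z=\bar\varphi^N$. The special fibre has strict normal
crossings, so for $s'$ adjacent to $s$ the order of $u|_Z$ along $Z\cap Z_{s'}$ is
$m_{s'}$. Hence $N$ divides $m_{s'}$, and we may put
\[
\cN'=\cN\Bigl(-\sum_{s'\text{ adjacent to }s}\frac{m_{s'}}{N}\,Z_{s'}\Bigr).
\]
This bundle agrees with $\cN$ on the generic fibre and on $\widehat\HH_s$. In a
neighbourhood of $Z$ the section $u$ generates $\cN'^N$, so its $N$-th roots in
$\cN'$ form a finite \'etale covering. The section $\bar\varphi$ of this covering
over $Z$ lifts to the formal completion along $Z$, whose generic fibre is the tube
of $Z$ \cite[\S7]{dJ}. We obtain an isomorphism
$\varphi:\cO(1)\xrightarrow{\sim}\cE$ over $\tau^{-1}(\St(s))$ such that
$\varphi^N(\varpi P)=\delta$. Over $\widehat\HH_s$ it is integral and reduces to
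$\bar\varphi$.

Finally, send $y\in\Sigma_L$ to the linear form
$z:v\mapsto\varpi^{1/N}\varphi(v)/y$. Then $P(z)=\delta/y^N=1$, and assertion 1
holds. Our map is thus a morphism of torsors, hence an isomorphism. Above $s$, the
element $\varpi^{-1/N}y$ is an integral generator of $\cE$, so assertion 2 follows
from the equivariance of $\bar\varphi$.
\end{proof}

\section{Cohomology of Deligne--Lusztig varieties}\label{secDL}

The Deligne--Lusztig variety of $\GL_n(\F_q)$ attached to a Coxeter element is
\[
\DL=\Bigl\{z\in\mathbb A^n_{\bar\F_q}:\prod_{a\in\F_q^n\smallsetminus\{0\}}
\langle a,z\rangle=1\Bigr\},\qquad (g,b)\cdot z=\chi(b)\,gz .
\]
See \cite[2.2]{DL}; the sign in the equation given there is removed by a
homothety. Fix $\ell\ne p$, and identify the algebraic closures of $\Q$ in
$\bar\Q_\ell$ and in $C$. For primitive $\theta$, the group
$\mathrm H^i_c(\DL,\bar\Q_\ell)[\theta]$ vanishes if $i\ne d$ \cite[9.9]{DL}. For
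$i=d$ it is, by definition, $\bar\pi_\theta$. One has
$\bar\pi_{\theta^q}\cong\bar\pi_\theta$ \cite[\S6]{DL}, so the choice of the
embedding $\chi$ does not matter.

The Lefschetz trace formulas of the two theories give an equality of virtual
representations of $\GL_n(\F_q)\times T$ \cite[3.1]{GK3}:
\begin{equation}\label{trace}
\sum_i(-1)^i\,\hrigc{i}(\DL)=\sum_i(-1)^i\,\mathrm H^i_c(\DL,\bar\Q_\ell).
\end{equation}

\begin{lem}\label{euler}
Give $\bar Y$ the action of Proposition \ref{equation}. For primitive $\theta$,
\[
\sum_i(-1)^i\,\hrig{i}(\bar Y)[\theta]=(-1)^d\,\bar\pi_\theta .
\]
\end{lem}

\begin{proof}
In the dual basis, $\bar Y$ is $\DL$ with its action twisted by the automorphism
$(g,b)\mapsto({}^tg^{-1},b^{-1})$. A matrix is conjugate to its transpose, so this
twist takes every representation of $\GL_n(\F_q)\times T$ to its dual. With
Poincar\'e duality \cite[2.4]{Bt2} we get
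$\hrig{i}(\bar Y)\cong\hrig{i}(\DL)^\vee\cong\hrigc{2d-i}(\DL)$. Now apply
\eqref{trace}.
\end{proof}

\section{De Rham cohomology and circle actions}

Let $S=\{|t|=1\}\subset\Gm^\an$. For subsets $A\subset\Gm^\an$ and
$F\subset X^\an$, we write $A\times F$ for the set of points of
$(\Gm\times X)^\an$ whose two projections lie in $A$ and in $F$. It is compact
when $A$ and $F$ are.

\begin{lem}\label{homotopy}
Let $\sigma:\Gm\times X\to X$ be an action on a smooth affine $C$-variety. Let
$F\subset X^\an$ be a compact set which has a basis of affinoid neighbourhoods and
satisfies $\sigma(S\times F)\subset F$. Then every $\zeta\in C$ with $|\zeta|=1$
acts trivially on $\hdr{*}(F^\dagger)$.
\end{lem}

\begin{proof}
Let $\omega$ be a closed form on an open set $U\supset F$. For $r>1$ in $|C^*|$,
let $A_r=\{r^{-1}\le|t|\le r\}$. Let $W$ run over the affinoid neighbourhoods of
$F$. The compact sets $A_r\times W$ form a filtered family with intersection
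$S\times F$, so one of them lies in $\sigma^{-1}(U)$. On it, expand
\[
\sigma^*\omega=\sum_{j\in\Z}t^j\Bigl(\alpha_j+\frac{\dd t}{t}\wedge\beta_j\Bigr).
\]
Here $\alpha_j,\beta_j$ are forms on $W$ whose norms decrease exponentially as
$j\to\pm\infty$, because $r>1$. Since $\sigma^*\omega$ is closed,
$j\alpha_j=\dd\beta_j$. Restricting to $t=\zeta$ and to $t=1$, we find on $W$
\[
\zeta^*\omega-\omega=\sum_{j\ne0}(\zeta^j-1)\alpha_j
=\dd\Bigl(\sum_{j\ne0}\frac{\zeta^j-1}{j}\,\beta_j\Bigr).
\]
The last series converges, since the $p$-adic absolute value of $1/j$ grows at
most polynomially.
\end{proof}

\section{De Rham cohomology of the first covering}

Throughout this section $\theta$ is primitive.

\subsection{The fibre above a point which is not a vertex}

\begin{proof}[Proof of Theorem \ref{B}]
Moving $x$ by an element of $G$ and a power of $\Pi$ replaces $\theta$ by some
$\theta^{q^j}$, which is still primitive. So we may assume that
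$x\in\St(s)\smallsetminus\{s\}$. Let $|\cdot|_x$ be a norm representing $x$. It
has balls $\varpi\Lambda\subsetneq\Lambda'\subsetneq\Lambda$. Choose a
decomposition
\[
\Lambda=\Lambda_1\oplus\Lambda_2,\qquad \Lambda'=\Lambda_1\oplus\varpi\Lambda_2 .
\]
Let $e$ be the rank of $\Lambda_1$, so that $0<e<n$, and put $k=q^e-1$. Write
$V_j=K\Lambda_j$, and write $z=(z_1,z_2)$ for a linear form on $V=V_1\oplus V_2$.

\smallskip
\emph{The equation near the fibre.} Let $R_j\subset\Lambda_j$ represent the
nonzero classes of $\Lambda_j/\varpi\Lambda_j$. Each $a\in R$ is congruent modulo
$\varpi\Lambda$ to a unique sum $a_1+a_2$ with $a_j\in R_j\cup\{0\}$. Put
$a^\flat=a_2$ if $a_2\ne0$, and $a^\flat=a_1$ otherwise. In the first case the
ball $\Lambda'$, and in the second the ball $\varpi\Lambda$, contains $a-a^\flat$
but not $a^\flat$. Hence $|a-a^\flat|_x<|a^\flat|_x$. These finitely many strict
inequalities persist on an open neighbourhood $U\subset\St(s)$ of $x$. So the
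polynomial
\[
Q(z)=\prod_{a\in R}z(a^\flat)=\prod_{a_1\in R_1}z_1(a_1)\prod_{a_2\in R_2}z_2(a_2)^{q^e}
\]
satisfies $|P/Q-1|<1$ on $\tau^{-1}(U)$. As $p\nmid N$, the binomial series gives
a function $w$ on $\tau^{-1}(U)$ with $w^N=P/Q$. Compose the isomorphism of
Proposition \ref{equation} with $z\mapsto w([z])\,z$. This identifies
$\nu^{-1}(U)$ with the open subset of $X^\an$ above $\tau^{-1}(U)$, where
\[
X=\{Q=1\},
\]
and $b\in T$ still acts by the scalar $\chi(b)^{-1}$. The fibre $F=\nu^{-1}(x)$
becomes the set of $z\in X^\an$ for which $v\mapsto|z(v)|$ is proportional to
$|\cdot|_x$.

\smallskip
\emph{The circle action.} The polynomial $Q$ is homogeneous of degree $k$ in $z_1$
and of degree $N-k$ in $z_2$. Therefore $\Gm$ acts on the smooth affine variety
$X$ by
\[
t\cdot(z_1,z_2)=(t^{k-N}z_1,\ t^kz_2).
\]
Let us check that $S$ preserves $F$. If
$a_j\in\Lambda_j\smallsetminus\varpi\Lambda_j$, the balls $\varpi\Lambda$ and
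$\Lambda'$ show that $|\varpi a_2|_x<|a_1|_x<|a_2|_x$. So for nonzero $v_j\in V_j$
the ratio $|v_1|_x/|v_2|_x$ is not in $|\varpi|^\Z$, and in particular it is not
$1$. Now take $z\in F$ and $|t|=1$, both with values in an arbitrary complete
extension of $C$. For all $v_j\in V_j$ we get
\[
|(t\cdot z)(v_1+v_2)|=\max\bigl(|z(v_1)|,|z(v_2)|\bigr)=|z(v_1+v_2)|,
\]
so $t\cdot z\in F$.

\smallskip
\emph{Conclusion.} By Lemmas \ref{nbhd} and \ref{homotopy}, each
$\zeta\in\mu_N\subset\Gm$ acts trivially on $\hdr{*}(F^\dagger)$. But $\zeta$ acts
on $X$ as the scalar $\zeta^k$. Thus $b^k$ acts trivially on $\hdr{*}(F^\dagger)$
for every $b\in T$. Since $\theta^k\ne1$ by \eqref{prim}, the $\theta$-eigenspace
is zero.
\end{proof}

\subsection{The contribution of the vertices}

\begin{proof}[Proof of Theorem \ref{C}]
Since $\nu$ is proper, the preimages of the neighbourhoods of a point $x$ form a
basis of neighbourhoods of $\nu^{-1}(x)$. Lemma \ref{nbhd} and Tate's acyclicity
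theorem then give $R^j\nu_*\Omega^i=0$ for $j>0$. Hence $\hdrc{*}(\cM)[\theta]$ is
the compactly supported hypercohomology of the complex
$(\nu_*\Omega^\bullet)[\theta]$ on $\cB$. The cohomology sheaf $\mathcal H^i$ of
this complex has stalk $\hdr{i}(\nu^{-1}(x)^\dagger)[\theta]$ at $x$. By Theorem
\ref{B} it is supported on the closed discrete subset $\cB_0$. So
$\mathrm H^j_c(\cB,\mathcal H^i)=0$ for $j>0$, and
\[
\hdrc{i}(\cM)[\theta]=\mathrm H^0_c(\cB,\mathcal H^i)=\bigoplus_{x\in\cB_0}\mathcal H^i_x .
\]
These identifications are canonical, hence $G$-equivariant.
\end{proof}

\begin{prop}\label{vertex}
The group $\hdrc{i}(\cM)[\theta]$ is zero for $i\ne d$. For each $h\in\Z/n$, there
is an isomorphism of $G_0\varpi^\Z$-representations
$\hdr{d}(\nu^{-1}(s,h)^\dagger)[\theta]\cong\bar\pi_\theta$.
\end{prop}

\begin{proof}
In Theorem \ref{C}, the left side is zero for $i<d$ by \eqref{stein}. The right
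side is zero for $i>d$, as there are no forms of degree greater than $d$. So both
sides, and therefore all the summands, vanish for $i\ne d$.

By Proposition \ref{equation} and \eqref{MW}, there are $G_0\times T$-equivariant
isomorphisms $\hdr{i}(\nu^{-1}(s,0)^\dagger)\cong\hrig{i}(\bar Y)$. The
alternating sum in Lemma \ref{euler} thus reduces to its term of degree $d$. Since
$\varpi$ acts trivially on $\cM$, this settles the case $h=0$.

The automorphism $\Pi$ commutes with $G$, permutes the fibres $\nu^{-1}(s,h)$
cyclically, and conjugates $b\in T$ to $b^q$. For general $h$ we therefore obtain
$\bar\pi_{\theta^{q^j}}$ for some $j$, and this is isomorphic to $\bar\pi_\theta$.
\end{proof}

\begin{rem}
The proof shows that $\hrig{i}(\bar Y)[\theta]\cong\hrigc{2d-i}(\DL)[\theta]$
vanishes for $i\ne d$. This recovers the concentration statement of
\cite[4.5]{GK3} without logarithmic crystalline cohomology.
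\end{rem}

\subsection{Realization of the Jacquet--Langlands correspondence}

\begin{proof}[Proof of Theorem \ref{A}]
The subgroup $\cO_D^*\varpi^\Z$ has finite index in $D^*$ and acts on $\cM$
through $T$. Frobenius reciprocity gives a $G$-equivariant identification
\[
\Hom_{D^*}\bigl(\rho(\theta),\hdrc{i}(\cM)\bigr)=\hdrc{i}(\cM)[\theta].
\]
This is zero for $i\ne d$ by Proposition \ref{vertex}.

The group $G$ is transitive on the vertices of $\BT$, and the stabilizer
$G_0\varpi^\Z$ of $s$ acts trivially on $\Z/n$. So $G$ has exactly $n$ orbits on
$\cB_0$. They are represented by the points $(s,h)$, each with stabilizer
$G_0\varpi^\Z$. Theorem \ref{C} and Proposition \ref{vertex} now give
\[
\hdrc{d}(\cM)[\theta]\cong\bigoplus_{h\in\Z/n}\cind_{G_0\varpi^\Z}^G\bar\pi_\theta
=\JL(\rho(\theta))^{d+1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{CDN}
\small

\bibitem[Be1]{Be1} V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean
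analytic spaces}, Publ. Math. IH\'ES 78 (1993).

\bibitem[Be2]{Be2} V.~Berkovich, \emph{The automorphism group of the Drinfeld
half-plane}, C. R. Acad. Sci. Paris 321 (1995).

\bibitem[Bt1]{Bt1} P.~Berthelot, \emph{Finitude et puret\'e cohomologique en
cohomologie rigide}, Invent. Math. 128 (1997).

\bibitem[Bt2]{Bt2} P.~Berthelot, \emph{Dualit\'e de Poincar\'e et formule de
K\"unneth en cohomologie rigide}, C. R. Acad. Sci. Paris 325 (1997).

\bibitem[BC]{BC} J.-F.~Boutot, H.~Carayol, \emph{Uniformisation $p$-adique des
courbes de Shimura}, Ast\'erisque 196--197 (1991).

\bibitem[CDN]{CDN} P.~Colmez, G.~Dospinescu, W.~Nizio\l, \emph{Cohomologie
$p$-adique de la tour de Drinfeld : le cas de la dimension 1}, J. Amer. Math.
Soc. 33 (2020).

\bibitem[Dat]{Dat} J.-F.~Dat, \emph{Espaces sym\'etriques de Drinfeld et
correspondance de Langlands locale}, Ann. Sci. ENS 39 (2006).

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Crystalline Dieudonn\'e module theory via
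formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995).

\bibitem[DL]{DL} P.~Deligne, G.~Lusztig, \emph{Representations of reductive
groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem[DLB]{DLB} G.~Dospinescu, A.-C.~Le Bras, \emph{Rev\^etements du demi-plan
de Drinfeld et correspondance de Langlands $p$-adique}, Ann. of Math. 186 (2017).

\bibitem[DN]{DN} G.~Dospinescu, W.~Nizio\l, \emph{On the de Rham flip-flopping in
dual towers}, arXiv:2603.07869.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{Coverings of $p$-adic symmetric regions},
Funct. Anal. Appl. 10 (1976).

\bibitem[dS]{dS} E.~de Shalit, \emph{Residues on buildings and de Rham cohomology
of $p$-adic symmetric domains}, Duke Math. J. 106 (2001).

\bibitem[GK1]{GK1} E.~Grosse-Kl\"onne, \emph{Rigid analytic spaces with
overconvergent structure sheaf}, J. reine angew. Math. 519 (2000);
arXiv:1408.3329.

\bibitem[GK2]{GK2} E.~Grosse-Kl\"onne, \emph{Finiteness of de Rham cohomology in
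rigid analysis}, Duke Math. J. 113 (2002).

\bibitem[GK3]{GK3} E.~Grosse-Kl\"onne, \emph{On the crystalline cohomology of
Deligne--Lusztig varieties}, Finite Fields Appl. 13 (2007); arXiv:1408.3360.

\bibitem[Ha]{Ha} M.~Harris, \emph{Supercuspidal representations in the cohomology
of Drinfel'd upper half spaces; elaboration of Carayol's program}, Invent. Math.
129 (1997).

\bibitem[HT]{HT} M.~Harris, R.~Taylor, \emph{The geometry and cohomology of some
simple Shimura varieties}, Ann. of Math. Studies 151 (2001).

\bibitem[J1]{J1} D.~Junger, \emph{Cohomologie de de Rham du rev\^etement
mod\'er\'e de l'espace de Drinfeld}, arXiv:2204.06363.

\bibitem[J2]{J2} D.~Junger, \emph{\'Equations pour le premier rev\^etement de
l'espace sym\'etrique de Drinfeld}, arXiv:2202.01018.

\bibitem[J3]{J3} D.~Junger, \emph{Cohomologie de de Rham du rev\^etement
mod\'er\'e de la tour de Lubin--Tate}, arXiv:2207.01006.

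\bibitem[MW]{MW} P.~Monsky, G.~Washnitzer, \emph{Formal cohomology I}, Ann. of
Math. 88 (1968).

\bibitem[Ra]{Ra} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$},
Bull. Soc. Math. France 102 (1974).

\bibitem[RZ]{RZ} M.~Rapoport, Th.~Zink, \emph{Period spaces for $p$-divisible
groups}, Ann. of Math. Studies 141 (1996).

\bibitem[SS]{SS} P.~Schneider, U.~Stuhler, \emph{The cohomology of $p$-adic
symmetric spaces}, Invent. Math. 105 (1991).

\bibitem[Su]{Su} B.~Su, \emph{De Rham cohomology of Lubin--Tate spaces and
Drinfeld spaces}, arXiv:2503.09352.

\bibitem[Te]{Te} J.~Teitelbaum, \emph{Geometry of an \'etale covering of the
$p$-adic upper half plane}, Ann. Inst. Fourier 40 (1990).

\bibitem[Wa]{Wa} H.~Wang, \emph{L'espace sym\'etrique de Drinfeld et
correspondance de Langlands locale I}, Math. Z. 278 (2014); arXiv:1401.0530.

\end{thebibliography}

\end{document}
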